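\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\field}{\mathsf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{H^{\downarrow}}
\newcommand{\Ch}{C^{\downarrow}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
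\DeclareMathOperator{\pos}{pos}

\title{M\"obius Homology over Arbitrary Posets\\ and its Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patel and Skraba proved that, for a module over a finite poset, the Euler characteristic of M\"obius homology is the M\"obius inversion of the dimension function. We extend their theorem to arbitrary posets, with values in any small abelian category, and refine it to an identity of Poincar\'e polynomials. The homology is indexed by the filters of the poset. The only hypothesis is that it is nonzero at finitely many filters below each element.

We then show that, over a field, this categorification is stable. Over $\R^n$ it satisfies signed bottleneck stability with constant $n+1$, where the previous constant was $n^2-1$. For persistence diagrams the constant drops from $(2n-1)^2$ to $2n-1$, which is optimal for two parameters. Finally, we show that both constants must grow polynomially with $n$. The construction disproves a conjecture of Bjerkevik on constrained invertibility problems.
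\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P$ be a poset, $\cat$ a small abelian category, and $M : P \to \cat$ a $P$-module, that is, a functor. Its \emph{dimension function} $m$ sends $b \in P$ to the class $[M(b)]$ in the Grothendieck group $K(\cat)$. If $P$ is finite, the equations $m(b) = \sum_{a \leq b} \partial m(a)$ determine a function $\partial m$, the \emph{M\"obius inversion} of $m$. For such $P$, Patel and Skraba~\cite{PS} define \emph{M\"obius homology} objects $\M_d M(b)$, and their main theorem is the formula
\begin{equation}\label{eq:PS}
\partial m(b) = \sum_{d \geq 0} (-1)^d \big[ \M_d M(b) \big].
\end{equation}
Its proof counts the chains of $P$, which is impossible for posets such as $\R^n$. There is also a more basic obstacle. If the definition is applied verbatim to $P = \R$, a nonzero module can have no M\"obius homology at all (Example~\ref{ex:open}).

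This paper removes the finiteness of $P$. We define M\"obius homology at every \emph{filter} $x$ of $P$. For a finite poset, filters are the same as elements and the definition is unchanged. Our first result (Theorem~\ref{thm:main}) assumes only that finitely many filters below each $b \in P$ carry homology. It concludes that the homology objects belong to $\cat$, that $m$ has a M\"obius inversion, and that~\eqref{eq:PS} holds at every filter. The formula comes from setting $t=-1$ in an identity
\[
\sum_{x \leq b} \sum_{d \geq 0} \big[ \M_d M(x) \big]\, t^d = m(b) + (1+t) \sum_{d \geq 0} [Q_d]\, t^d
\]
in which the $Q_d$ are objects of $\cat$. Without the hypothesis, \eqref{eq:PS} can fail even when both sides are defined.

Over $\R^n$ one can ask how the terms of~\eqref{eq:PS} move when the module is perturbed. Our second result (Theorem~\ref{thm:stability}) treats two $\eps$-interleaved modules of vector spaces whose homology is carried by finitely many filters. It says that their M\"obius homology classes, signed as in the difference of the two Euler characteristics, cancel in pairs at distance at most $(n+1)\eps$. Our third result (Theorem~\ref{thm:lower}) says that the best constant in such a statement has order at least $(n/\log n)^{1/3}$. We do not determine its exact growth.

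\paragraph{Previous Work}
Categorical lifts of M\"obius inversion for stratifications appear in work of Petersen~\cite{Petersen} and of Ayala, Mazel-Gee, and Rozenblyum~\cite{AMR}. After~\cite{PS}, Elchesen and Patel~\cite{EP} proved a dual of~\eqref{eq:PS} using derived functors, and Bauer, Br\"ustle, and Scoccola~\cite[Theorem~A.1]{BBS} identified M\"obius homology over a field with Betti tables. Both results are for finite posets. Clause, Kim, and M\'emoli~\cite{CKM} study numerical M\"obius inversion of rank invariants beyond the usual finiteness conditions. Our filters play the role of the decorated real numbers of Chazal, de Silva, Glisse, and Oudot~\cite{CdSGO}, and of the open generators in Miller's version of Nakayama's lemma over $\R^n$~\cite{Miller}.

For free modules over $\R^n$ with $n \geq 2$, Bjerkevik~\cite{Bj21} proved bottleneck stability with constant $n-1$. Oudot and Scoccola~\cite{OS} combined this with a persistent Schanuel lemma. They obtained signed bottleneck stability for the Betti numbers of finitely presented modules, with constant $2$ for $n=1$ and $n^2-1$ for $n \geq 2$. We use their notion of matching, and our constant is smaller for all $n \geq 3$. Asashiba and Patel~\cite{AP} prove stability for a different distance. It allows resolutions to be padded by contractible complexes, so it does not pair off the homology classes themselves. A conjecture of Bjerkevik~\cite[Conjecture~6.10]{Bj25} would give a constant independent of $n$ for free modules. Corollary~\ref{cor:CI} disproves it over every field.

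\paragraph{Application: Persistent Homology}
Patel and Skraba lift the persistence diagram of a module to M\"obius homology over a poset of intervals, and they express the hope that this lift leads to a bottleneck stability theorem. Off the diagonal, its dimensions are the Betti numbers of the rank exact structure~\cite[Theorem~A.2]{BBS}. Botnan, Oppermann, Oudot, and Scoccola~\cite{BOOS} proved that these are stable over $\R^n$ with constant $(2n-1)^2$. Theorem~\ref{thm:persistent} gives the constant $2n-1$ for all $n \geq 2$. For two parameters this replaces $9$ by $3$, and we show that $3$ is optimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section sets up M\"obius inversion over an arbitrary poset and lists the facts we need about pro-objects.

\subsection{Filters and M\"obius Inversion}

A \emph{filter} of a poset $P$ is a nonempty upward closed subset $x \subseteq P$ such that any two elements of $x$ have a common lower bound in $x$. Let $\wh P$ be the set of filters, ordered by reverse inclusion. We regard $P$ as a subposet of $\wh P$ by identifying $a$ with the principal filter $\{b : b \geq a\}$. Thus $x \leq a$ means $a \in x$. If $P$ is finite, then $\wh P = P$. The filters of $\R$ are the sets $[a,\infty)$, the sets $(a,\infty)$, and $\R$ itself.

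\begin{lem}\label{lem:separate}
Let $b \in P$, and let $x, y_1, \dots, y_r$ be filters with $x \leq b$ and $y_j \not\leq x$ for all $j$. Then there is an $a \in P$ with $x \leq a \leq b$ and $y_j \not\leq a$ for all $j$.
\end{lem}
\begin{proof}
Pick $a_j \in x \setminus y_j$, and let $a \in x$ be a lower bound of $b, a_1, \dots, a_r$.
\end{proof}

Call a subset of $\wh P$ \emph{lower finite} if it has finitely many members below each $b \in P$.

\begin{defn}
Let $G$ be an abelian group. A \define{M\"obius inversion} of $m : P \to G$ is a function $\partial m : \wh P \to G$ with lower finite support such that $m(b) = \sum_{x \leq b} \partial m(x)$ for all $b \in P$.
\end{defn}

A M\"obius inversion need not exist, but there is at most one. Indeed, suppose that $\alpha \neq 0$ is an inversion of the zero function. Choose $b \in P$ above some member of its support, and a minimal member $x \leq b$ of the support. Lemma~\ref{lem:separate} gives an $a \in P$ that lies above $x$ and above no other member of the support. Then $\alpha(x) = 0$, a contradiction.

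\subsection{Pro-objects}

The category $\cat$ may lack infinite limits and sums, so we adjoin them formally. The following facts are standard; see~\cite[Chapter~6 and Section~8.6]{KS}, where the statements about pro-objects appear in dual form.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The category $\Pro \cat$ is abelian and has exact cofiltered limits. The embedding $\cat \to \Pro \cat$ is exact and fully faithful, and its essential image is closed under extensions.
\item\label{P2} Every object of $\Pro \cat$ is a cofiltered limit of objects of $\cat$. In particular, a nonzero object has a nonzero morphism to some object of $\cat$. For $C \in \cat$ and a cofiltered diagram $(X_i)$ in $\Pro \cat$, we have $\Hom(\lim X_i, C) = \colim \Hom(X_i, C)$.
\item\label{P3} The category $\Ind \Pro \cat$ is abelian and has exact direct sums. The embedding of $\Pro \cat$ into it is exact and fully faithful.
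\end{enumerate}
We say that an object \emph{lies in} $\cat$ if it is isomorphic to an object of $\cat$. It then has a well defined class in $K(\cat)$.

\begin{ex}\label{ex:provec}
Let $\vect$ be the category of finite dimensional vector spaces over a field $\field$. By duality, $\Pro \vect$ is opposite to the category of all $\field$-vector spaces. Hence all its short exact sequences split.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{M\"obius Inversions and Euler Characteristics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $P$ is any poset and $\cat$ is any small abelian category. We define M\"obius homology, prove the main theorem, and then describe modules to which it applies.

\subsection{M\"obius Homology at a Filter}

A module $M : P \to \Pro \cat$ extends to a module $\wh M : \wh P \to \Pro \cat$ by
\[
\wh M(x) := \lim_{a \in x} M(a).
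\]
We apply the construction of~\cite{PS} to this extension.

\begin{defn}
The \define{M\"obius chain complex} of $M$ at $x \in \wh P$ is the complex in $\Ind\Pro\cat$ with
\[
\Ch_d M(x) := \bigoplus_{x_0 < \dots < x_d = x} \wh M(x_0),
\]
where the sum runs over chains in $\wh P$. The boundary is the sum, over $0 \leq i < d$, of $(-1)^i$ times the morphism that deletes $x_i$. This morphism is $\wh M(x_0 \leq x_1)$ for $i = 0$ and the identity otherwise. The homology of the complex is the \define{M\"obius homology} $\M_\ast M(x)$. The \define{M\"obius support} of $M$ is the set of filters $x$ with $\M_\ast M(x) \neq 0$.
\end{defn}

For finite $P$ and $M$ valued in $\cat$, this is the relative homology of the order cosheaf defined in~\cite{PS}. In general, $M \mapsto \wh M(x)$ and $M \mapsto \Ch_d M(x)$ are exact functors by~\ref{P1} and~\ref{P3}, and
\begin{equation}\label{eq:H0}
\M_0 M(x) = \coker \Big( \bigoplus_{y < x} \wh M(y) \to \wh M(x) \Big).
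\end{equation}

For an object $X$ of $\Pro\cat$ and a filter $x$, let $X^{\uparrow x}$ be the $P$-module that equals $X$ on $x$, with identity morphisms, and is zero elsewhere. A morphism $X^{\uparrow x} \to M$ is a cone from $X$ to the restriction of $M$ to $x$. Hence
\begin{equation}\label{eq:adjunction}
\Hom(X^{\uparrow x}, M) = \Hom \big( X, \wh M(x) \big).
\end{equation}

\begin{lem}\label{lem:free}
The M\"obius chain complex of $X^{\uparrow x}$ at $x$ is $X$, concentrated in degree zero. At every other filter it is contractible.
\end{lem}
\begin{proof}
If $x \leq y$, then $X^{\uparrow x}$ is constant on $y$, with limit $X$. Otherwise there is an $a \in y \setminus x$. The module vanishes on the coinitial subset $\{a' \in y : a' \leq a\}$, so its limit over $y$ is zero. Thus $\Ch_d X^{\uparrow x}(y)$ has one copy of $X$ for each chain $x \leq x_0 < \dots < x_d = y$. This settles every case except $x < y$. In that case a contraction is given by prepending $x$ to the chains with $x_0 \neq x$ and sending the other summands to zero.
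\end{proof}

\begin{ex}\label{ex:open}
Let $P = \R$, $x = (0,\infty)$, and $M = \field^{\uparrow x}$. Suppose we used only chains in $P$. The complex at $b \leq 0$ would be zero. The complex at $b > 0$ would compute the homology of the order complex of $(0,b]$ relative to that of $(0,b)$, and both are contractible. So $M$ would be invisible. With filters, its homology is $\field$ at $x$. More generally, Lemma~\ref{lem:free} shows that no filter of any poset can be left out.
\end{ex}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $M : P \to \cat$ be a module with dimension function $m$, and suppose that its M\"obius support is lower finite.
\begin{enumerate}[label=(\roman*)]
\item For every $x \in \wh P$, the objects $\M_d M(x)$ lie in $\cat$ and vanish for large $d$.
\item For every $b \in P$, there are objects $Q_0, Q_1, \dots$ of $\cat$, almost all zero, such that in $K(\cat)[t]$,
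\[
\sum_{x \leq b} \sum_{d \geq 0} \big[ \M_d M(x) \big]\, t^d = m(b) + (1+t) \sum_{d \geq 0} [Q_d]\, t^d .
\]
\item The function $m$ has a M\"obius inversion, and for every $x \in \wh P$,
\[
\partial m(x) = \sum_{d \geq 0} (-1)^d \big[ \M_d M(x) \big].
\]
\end{enumerate}
\end{thm}

For finite $P$ the hypothesis always holds, and (iii) is the theorem of Patel and Skraba.

The proof removes the homology of $M$ one filter at a time. The intermediate objects are chain complexes $L$ of modules $P \to \Pro\cat$, always bounded and zero in negative degrees. Define $\M_\ast L(x)$ as the homology of the total complex of $\Ch_\bullet L_\bullet(x)$. A mapping cone gives a long exact sequence in this homology. Since the functors $\Ch_p(-)(x)$ are exact, the double complex also gives a first quadrant spectral sequence
\begin{equation}\label{eq:ss}
E^2_{pq} = \M_p (H_q L)(x) \;\Longrightarrow\; \M_{p+q} L(x).
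\end{equation}
The following form of Nakayama's lemma takes the place of induction on the poset.

\begin{lem}\label{lem:nakayama}
Let $Z \subseteq \wh P$ be downward closed. If $\M_\ast L(x) = 0$ for all $x \in Z$, then $\wh L(x)$ is acyclic for all $x \in Z$.
\end{lem}
\begin{proof}
Suppose not. Let $d$ be the least degree such that $H_d \big( \wh L(y) \big) \neq 0$ for some $y \in Z$, and fix such a $y$. Put $N := H_d L$. By exactness, $\wh N = H_d \wh L$. By~\ref{P2} there is a nonzero morphism $\phi : \wh N(y) \to C$ with $C \in \cat$. Consider the nonempty set
\[
\Sigma := \big\{ x \leq y : \phi \circ \wh N(x \leq y) \neq 0 \big\}.
\]
Let $(x_i)$ be a nonempty totally ordered family in $\Sigma$. Its union $z$ is a filter below every $x_i$, and $\wh N(z) = \lim_i \wh N(x_i)$. If the morphism $\wh N(z) \to C$ were zero, then by~\ref{P2} one of the morphisms $\wh N(x_i) \to C$ would be zero. Hence $z \in \Sigma$. By Zorn's lemma, $\Sigma$ has a minimal element $x$.

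The morphism $\wh N(x) \to C$ is nonzero, and its composite with $\wh N(x' \leq x)$ is zero for every $x' < x$. So $\M_0 N(x) \neq 0$ by~\eqref{eq:H0}. By the choice of $d$, the rows $q < d$ of~\eqref{eq:ss} vanish at $x$. Therefore $\M_d L(x) \cong \M_0 N(x) \neq 0$. Since $x \in Z$, this is a contradiction.
\end{proof}

Now let $M : P \to \cat$ be a module, and let $Z \subseteq \wh P$ be a downward closed set that meets its M\"obius support in finitely many filters $x_1, \dots, x_r$. Number them so that $x_j \leq x_i$ implies $j \leq i$. Let $L^0$ be $M$, placed in degree zero. Given $L^{i-1}$, choose a quasi-isomorphism
\[
X_i \to \wh{L^{i-1}}(x_i)
\]
from a bounded complex in $\Pro \cat$ that is zero in negative degrees. The identity is one possible choice. By~\eqref{eq:adjunction} it induces a morphism $X_i^{\uparrow x_i} \to L^{i-1}$. Let $L^i$ be the mapping cone of this morphism.

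\begin{lem}\label{lem:peel}
We have $H_\ast X_i \cong \M_\ast M(x_i)$ for all $i$, and $L^r(a)$ is acyclic for all $a \in Z \cap P$.
\end{lem}
\begin{proof}
We show by induction that the M\"obius homology of $L^i$ vanishes at $x_1, \dots, x_i$ and agrees with that of $M$ at all other filters. Assume this for $L^{i-1}$. By the numbering, its M\"obius homology vanishes at every $y < x_i$. By Lemma~\ref{lem:nakayama}, $\wh{L^{i-1}}(y)$ is acyclic for every $y < x_i$. Hence, for $p > 0$, the complex $\Ch_p L^{i-1}_\bullet (x_i)$ is a direct sum of acyclic complexes. It follows that the inclusion of the column $p = 0$, which is $\wh{L^{i-1}}(x_i)$, into the total complex is a quasi-isomorphism.

So $X_i^{\uparrow x_i} \to L^{i-1}$ induces an isomorphism $H_\ast X_i \cong \M_\ast L^{i-1}(x_i) \cong \M_\ast M(x_i)$ on M\"obius homology at $x_i$. By Lemma~\ref{lem:free}, its source has no M\"obius homology at any other filter. The long exact sequence of the cone completes the induction. Finally, apply Lemma~\ref{lem:nakayama} to $L^r$ and $Z$.
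\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $b \in P$ and carry out the construction above with $Z = \{x : x \leq b\}$.

(i) We show by induction on $i$ that the homology objects of $X_i$, and of $L^i(a)$ for all $a \in P$, lie in $\cat$. Those of $L^0(a) = M(a)$ do. Let $i \geq 1$. By Lemma~\ref{lem:separate}, there is an $a_i \in P$ with $x_i \leq a_i \leq b$ and $x_j \not\leq a_i$ for all $j > i$. Then $L^i(a_i) = L^r(a_i)$, which is acyclic. So $X_i \to L^{i-1}(a_i)$ is a quasi-isomorphism, and the homology of $X_i$ lies in $\cat$. For any $a$, the complex $L^i(a)$ is either $L^{i-1}(a)$ or the cone of $X_i \to L^{i-1}(a)$. Its homology lies in $\cat$ by~\ref{P1}. This completes the induction. Now (i) follows from Lemma~\ref{lem:peel}, because each $X_i$ is bounded and every filter lies below some $b$.

(ii) For a bounded complex $Y$ with homology in $\cat$, write $h(Y) := \sum_d [H_d Y]\, t^d$. Let $I_{i,d}$ be the image of $H_d X_i \to H_d \big(L^{i-1}(b)\big)$. The long exact sequence of the cone gives
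\[
h\big( L^i(b) \big) = h\big( L^{i-1}(b) \big) + t\, h(X_i) - (1+t) \sum_{d \geq 0} [I_{i,d}]\, t^d .
\]
Sum over $i$ and put $I_d := \bigoplus_i I_{i,d}$. Since $L^0(b) = M(b)$ and $L^r(b)$ is acyclic,
\[
0 = m(b) + t \sum_{i=1}^r h(X_i) - (1+t) \sum_{d \geq 0} [I_d]\, t^d .
\]
The constant term says that $[I_0] = m(b)$. Substitute this and cancel a factor $t$. By Lemma~\ref{lem:peel}, the result is (ii) with $Q_d = I_{d+1}$.

(iii) Set $t = -1$ in (ii). As $b$ was arbitrary, the function $x \mapsto \sum_d (-1)^d [\M_d M(x)]$ is a M\"obius inversion of $m$.
\end{proof}

The hypothesis of the theorem cannot be dropped.

\begin{ex}
Let $M : \R \to \vect$ have $M(a) = \field$ for all $a$ and $M(a \leq b) = 0$ for all $a<b$. Its dimension function is constant. So $\partial m$ exists, equals $1$ at the filter $\R$, and vanishes elsewhere. On the other hand, $\wh M$ is zero at all nonprincipal filters, and for $b \in \R$ the complex $\Ch_\bullet M(b)$ splits according to the first element $a$ of a chain. The summand for $a = b$ is $\field$ in degree zero. The summand for $a < b$ is a shift of the reduced chain complex of the nonempty totally ordered set $\{x \in \wh\R : a < x < b\}$, so it is contractible. Thus the Euler characteristic at $b$ is $1$, whereas $\partial m(b) = 0$.
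\end{ex}

\subsection{Free Resolutions}

Call a module \define{M\"obius finite} if its M\"obius support is finite. Call it \define{free} if it is a finite direct sum of modules $X^{\uparrow x}$ with $X \in \cat$ and $x \in \wh P$.

\begin{prop}\label{prop:resolution}
Let $M : P \to \cat$ be a module.
\begin{enumerate}[label=(\roman*)]
\item If $M$ has a free resolution of finite length $\ell$, then $M$ is M\"obius finite and $\M_{>\ell} M = 0$.
\item If $\cat = \vect$ and $M$ is M\"obius finite, then $M$ has a free resolution of finite length with
\[
F_d = \bigoplus_{x \in \wh P} \big( \M_d M(x) \big)^{\uparrow x}.
\]
\item If $\cat = \vect$, free modules are projective in the category of modules $P \to \vect$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By~\eqref{eq:ss}, a resolution $F_\bullet$ has the same M\"obius homology as $M$. By Lemma~\ref{lem:free}, this homology at $x$ is that of the complex $\M_0 F_\bullet(x)$, to which only the summands of the form $X^{\uparrow x}$ contribute.

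(ii) Apply Lemma~\ref{lem:peel} with $Z = \wh P$. By Example~\ref{ex:provec}, each $X_i$ may be chosen with zero differential. Then $X_i \cong \M_\ast M(x_i)$, which is finite dimensional by Theorem~\ref{thm:main}. The acyclic complex $L^r$ has $M$ in degree $0$ and the stated module $F_d$ in degree $d+1$.

(iii) By~\eqref{eq:adjunction}, \ref{P1}, and Example~\ref{ex:provec}, the functor $\Hom(X^{\uparrow x}, -)$ is exact.
\end{proof}

For the minimal free resolution of a finitely presented module $M : \R^n \to \vect$, the complex in the proof of (i) has zero differential. So the numbers $\dim \M_d M(x)$ are the multigraded Betti numbers of $M$.

\begin{ex}\label{ex:pullback}
Let $g : P \to Q$ be a meet-preserving map of meet-semilattices, with $Q$ finite. For $q \in Q$, the set $\{a : g(a) \geq q\}$ is empty or a filter. So composition with $g$ takes a free resolution of a $Q$-module $M'$ to a free resolution of $M' \circ g$. Every $Q$-module has a finite free resolution, namely its bar resolution, with terms $\bigoplus_{q_0 < \dots < q_d} M'(q_0)^{\uparrow q_d}$. Hence $M' \circ g$ is M\"obius finite.

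We call a module over $\R^n$ \emph{rectilinear} if it is isomorphic to $M' \circ g$, where $g$ is a product of $n$ monotone maps from $\R$ to finite totally ordered sets. The class includes all finitely presented modules $\R^n \to \vect$. It also includes the indicator module of any box, whether its sides are open, closed, or unbounded.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bottleneck Stability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\cat = \vect$, over an arbitrary field. Let $\one = (1, \dots, 1)$, and let $P \subseteq (\R \cup \{\infty\})^n$ be a subposet that is invariant under translation by real multiples of $\one$. The basic case is $P = \R^n$. Write $M[\eps](a) := M(a + \eps\one)$. For $\eps \geq 0$, an \emph{$\eps$-interleaving} of $M$ and $N$ is a pair of morphisms $M \to N[\eps]$ and $N \to M[\eps]$ whose composites $M \to M[2\eps]$ and $N \to N[2\eps]$ are given by the internal morphisms of $M$ and $N$.

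For a M\"obius finite module $M$, choose a basis of each $\M_d M(x)$ and call the basis elements the \emph{classes} of $M$. A class $u \in \M_d M(x)$ has degree $\deg u := d$ and position $\pos u := \inf x \in [-\infty,\infty]^n$, where the infimum is taken coordinatewise. The distance between two classes is the $\ell^\infty$ distance between their positions. Equal infinite coordinates contribute zero to it.

Given $M$ and $N$, let $\Omega^+$ consist of the even degree classes of $M$ and the odd degree classes of $N$. Let $\Omega^-$ consist of the remaining classes of $M$ and $N$. By Theorem~\ref{thm:main}, these are the positive and the negative terms in the difference of the two M\"obius inversions. The following is the signed matching of~\cite{OS}.

\begin{defn}
A \define{$\delta$-matching} between $M$ and $N$ is a bijection $\Omega^+ \to \Omega^-$ that moves every class by a distance of at most $\delta$.
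\end{defn}

\begin{thm}\label{thm:stability}
Let $M, N : P \to \vect$ be M\"obius finite and $\eps$-interleaved.
\begin{enumerate}[label=(\roman*)]
\item There is an $(n+1)\eps$-matching between $M$ and $N$.
\item If $n \geq 2$ and all classes of $M$ and $N$ have degree at most $n-2$, then there is an $(n-1)\eps$-matching.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:proof}. Part (ii) contains Bjerkevik's bound for free modules, and it is the part we apply to persistence diagrams.

\paragraph{Dependence on the Number of Parameters}
Even for free modules, the constant must grow with $n$.

\begin{thm}\label{thm:lower}
Let $r \geq 1$ and $n \geq 2r8^r + 1$. Over every field, there are finitely generated free modules over $\R^n$ that are $2$-interleaved and have no $\delta$-matching with $\delta < 2^{r-1}$.
\end{thm}
\begin{proof}
See Appendix~\ref{sec:appendix}.
\end{proof}

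Take the largest $r$ allowed by $n$. Then $8^r \geq n/(16(r+1))$ and $r \leq \log_8 n$. So any constant that can replace $n+1$ in Theorem~\ref{thm:stability} is at least $2^{r-2} \geq \gamma\, (n/\log n)^{1/3}$, for an absolute $\gamma > 0$.

\paragraph{Constrained Invertibility}
A \emph{constrained invertibility problem} is a directed bipartite graph on two finite sets $U$ and $U'$ of equal size. A \emph{solution} is a pair of mutually inverse matrices $\field^U \rightleftarrows \field^{U'}$ whose nonzero entries occur only along edges. Bjerkevik~\cite[Conjecture~6.10]{Bj25} conjectured that there is a constant $c$ with the following property. For every problem with a solution, there is a bijection $\sigma : U \to U'$ such that each $u$ is joined to $\sigma(u)$, in both directions, by directed paths of length at most $c$.

\begin{cor}\label{cor:CI}
This conjecture is false over every field.
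\end{cor}
\begin{proof}
The interleaving in Theorem~\ref{thm:lower} is a pair of mutually inverse matrices indexed by the generators of the two modules. Take their nonzero entries as edges. An edge from $u$ to $v$ forces $\pos v \leq \pos u + 2 \cdot \one$. So a bijection $\sigma$ as in the conjecture is a $2c$-matching, and $c \geq 2^{r-2}$. Since $r$ is arbitrary, no such $c$ exists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}\label{sec:proof}

We first lift the interleaving to a single matrix $D$ with $D^2 = \id$. This adapts the higher homotopies of Shamash~\cite{Shamash} and Eisenbud~\cite{Eisenbud}, and it replaces the Schanuel lemma of~\cite{OS}. We then verify Hall's marriage condition by Bjerkevik's triangularity argument~\cite{Bj21}. The improvement comes from ordering the classes by a function of both position and degree.

Let $F^M$ and $F^N$ be the resolutions of Proposition~\ref{prop:resolution}(ii), and let $F := F^M \oplus F^N$. It has one summand $\field^{\uparrow x}$ for each class in $\Omega := \Omega^+ \sqcup \Omega^-$. The space of morphisms $\field^{\uparrow x} \to \field^{\uparrow y}[\delta]$ is $\field$ if $x + \delta\one \subseteq y$, and zero otherwise. So we may identify morphisms from $F$ to its shifts with certain matrices indexed by $\Omega$. Composition is matrix multiplication, and for $\delta \geq 0$ the internal morphism $F \to F[\delta]$ is the identity matrix.

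\begin{lem}\label{lem:involution}
There is a matrix $D : \field^\Omega \to \field^\Omega$ with $D^2 = \id$ that exchanges $\field^{\Omega^+}$ and $\field^{\Omega^-}$ and has the following property. If $D_{vu} \neq 0$ and $j := \deg v - \deg u + 1$, then
\begin{equation}\label{eq:entries}
j \geq 0 \qquad \text{and} \qquad \pos v \leq \pos u + j \eps \one .
\end{equation}
\end{lem}
\begin{proof}
We construct morphisms $D_j : F_\bullet \to F_{\bullet + j - 1}[j\eps]$ for $j \geq 0$. They will preserve the summands $F^M$ and $F^N$ for even $j$, exchange them for odd $j$, and satisfy
\begin{equation}\label{eq:homotopies}
\sum_{i + j = l} D_i D_j = \begin{cases} \id & \text{if $l = 2$,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
Since $F$ is bounded, almost all $D_j$ are zero, and $D := \sum_j D_j$ then has the required properties.

Let $D_0$ be the differential on $F^M$ and the negative of the differential on $F^N$. By Proposition~\ref{prop:resolution}(iii), the interleaving lifts to chain maps $F^M \to F^N[\eps]$ and $F^N \to F^M[\eps]$. Let $D_1$ be their sum. Then~\eqref{eq:homotopies} holds for $l = 0, 1$.

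Let $l \geq 2$, and suppose that $D_0, \dots, D_{l-1}$ satisfy~\eqref{eq:homotopies} for all indices less than $l$. Put
\[
R := \id - D_1^2 \quad \text{if $l = 2$}, \qquad\qquad R := - \sum_{0 < i < l} D_i D_{l-i} \quad \text{if $l > 2$}.
\]
This is a morphism $F_\bullet \to F_{\bullet + l - 2}[l\eps]$, and we must solve $D_0 D_l + D_l D_0 = R$. Let $D' := D_0 + \dots + D_{l-1}$. The components of $D'^2 - \id$ of homological degree less than $l-2$ vanish, and its component of degree $l - 2$ is $-R$. The matrix $D'$ commutes with $D'^2 - \id$. In degree $l - 3$, this says that $D_0 R = R D_0$.

Define $D_l$ on $F_d$ by induction on $d$, starting with zero in negative degrees. On $F_d$, the morphism $R - D_l D_0$ is already defined, and
\[
D_0 (R - D_l D_0) = (R - D_0 D_l) D_0 = D_l D_0 D_0 = 0 .
\]
If $d + l - 2 > 0$, then $R - D_l D_0$ lands in the image of $D_0$, because $F[l\eps]$ is exact in positive degrees. If $d = 0$ and $l = 2$, it does so because $\id - D_1^2$ induces zero on $M \oplus N$, by the definition of an interleaving. In both cases we lift it through $D_0$ by projectivity, treating $F^M_d$ and $F^N_d$ separately. The lift is $D_l$ on $F_d$. It preserves or exchanges the two summands as $R$ does.
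\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $c = n+1$ in case (i) and $c = n-1$ in case (ii). Replace every coordinate $\pm\infty$ of a position by $\pm \kappa$, where $\kappa > c\eps$ exceeds the absolute value of every finite coordinate by more than $c\eps$. This preserves~\eqref{eq:entries} and does not change which classes are within distance $c\eps$ of each other. So we may assume that all positions are in $\R^n$. Define
\[
\pi(u) := \sum_{i=1}^n (\pos u)_i - c\eps \deg u .
\]

We claim that if $D_{vu} \neq 0$ and the distance from $u$ to $v$ exceeds $c\eps$, then $\pi(v) < \pi(u)$. Let $j$ be as in~\eqref{eq:entries} and put $w := \pos v - \pos u$. Then $w_i \leq j\eps$ for all $i$, and
\[
\pi(v) - \pi(u) = \sum_{i=1}^n w_i - c (j-1) \eps .
\]
If some $w_i < -c\eps$, then
\[
\pi(v) - \pi(u) < (n-1) j \eps - c\eps - c(j-1)\eps = (n - 1 - c) j \eps \leq 0 .
\]
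Otherwise some $w_i > c\eps$, which forces $\eps > 0$ and $j > c$. This cannot happen in case (ii), where $j \leq n-1$. In case (i) it gives
\[
\pi(v) - \pi(u) \leq n j \eps - (n+1)(j-1)\eps = (n + 1 - j)\eps < 0 .
\]
This proves the claim.

Let $S \subseteq \Omega^+$, and let $T \subseteq \Omega^-$ be the set of classes within distance $c\eps$ of some member of $S$. The $S \times S$ block of the equation $D^2 = \id$ reads
\[
D_{ST} D_{TS} = \id - Y, \qquad \text{where} \quad Y_{u'u} = \sum_{v \in \Omega^- \setminus T} D_{u'v} D_{vu} .
\]
If $Y_{u'u} \neq 0$, the claim gives $\pi(u') < \pi(v) < \pi(u)$ for some $v$. So $Y$ is nilpotent and $D_{ST}D_{TS}$ is invertible. Hence $|T| \geq |S|$. By Hall's marriage theorem, there is an injection $\Omega^+ \to \Omega^-$ that moves every class by at most $c\eps$. The same argument with the signs exchanged gives $|\Omega^-| \leq |\Omega^+|$, so the injection is a bijection.
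\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Persistent Homology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Adjoin to $\R^n$ the top element $\infty = (\infty, \dots, \infty)$. Let $\Int \R^n$ be the poset of formal intervals $[a,b)$ with $a \in \R^n$, $b \in \R^n \cup \{\infty\}$, and $a \leq b$, ordered by comparing both endpoints. It is a subposet of $(\R \cup \{\infty\})^{2n}$ that is closed under coordinatewise minima and invariant under translation along $\one$.

The \emph{kernel module} of $M : \R^n \to \vect$ is the module over $\Int \R^n$ given by
\[
K_M[a,b) := \ker M(a \leq b),
\]
with the convention $M(\infty) = 0$. Over a finite poset, Patel and Skraba show that the M\"obius homology of the kernel module agrees with their persistent M\"obius homology off the diagonal $a = b$~\cite[Section~5.1]{PS}. Accordingly, we take $\M_\ast K_M$ as the persistent M\"obius homology of $M$, and the M\"obius inversion of $\dim K_M$ as its persistence diagram.

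\begin{thm}\label{thm:persistent}
Let $n \geq 2$, and let $M, N : \R^n \to \vect$ be rectilinear, for example finitely presented. Then $K_M$ and $K_N$ are M\"obius finite. If $M$ and $N$ are $\eps$-interleaved, there is a $(2n-1)\eps$-matching between $K_M$ and $K_N$.
\end{thm}

In particular, by Theorem~\ref{thm:main}, the persistence diagram of a rectilinear module exists and is the Euler characteristic of its persistent M\"obius homology.

\subsection{Bounding Homological Dimension}

To use Theorem~\ref{thm:stability}(ii), we need a bound on degrees that also covers the diagonal. Off the diagonal, the bound below corresponds to the global dimension $2n-2$ of the rank exact structure, computed in~\cite{BOOS}.

\begin{lem}\label{lem:degree}
If $n \geq 2$ and $M$ is rectilinear, then $K_M$ has a free resolution of length at most $2n-2$.
\end{lem}
\begin{proof}
We use the following result of Patel and Skraba~\cite[Section~4]{PS}. If an element of a finite distributive lattice covers $r$ elements, then the M\"obius homology of any module at that element vanishes above degree $r$. In a sublattice of a product of $r$ finite totally ordered sets, each element $z$ covers at most $r$ elements. Indeed, two distinct elements covered by $z$ have join $z$, so they differ from $z$ in disjoint sets of coordinates. By Proposition~\ref{prop:resolution}(ii), every module over such a lattice has a free resolution of length at most $r$.

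Write $M = M' \circ g$, where $g : \R^n \to Q$ is as in Example~\ref{ex:pullback}. Let $Q^+ := Q \cup \{\infty\}$, and set $g(\infty) = \infty$ and $M'(\infty) = 0$. Let $J := \{(p,q) \in Q \times Q^+ : p \leq q\}$. The previous paragraph applies to $Q^+$ with $r = n$ and to $J$ with $r = 2n$.

Consider the $J$-modules $A(p,q) := M'(p)$ and $B(p,q) := M'(q)$. Both projections $J \to Q^+$ preserve meets, so $A$ and $B$ have no M\"obius homology above degree $n$ by Example~\ref{ex:pullback}. Let $K$, $I$, and $C$ be the kernel, image, and cokernel of the natural morphism $A \to B$. There are exact sequences
\[
\M_{d+1} I \to \M_d K \to \M_d A \qquad \text{and} \qquad \M_{d+2} C \to \M_{d+1} I \to \M_{d+1} B .
\]
If $d > 2n - 2$, then $d > n$ and $d + 2 > 2n$. Hence $\M_{d+1} I = 0$ and $\M_d K = 0$. So $K$ has a free resolution of length at most $2n-2$. Finally, $K_M$ is the composite of $K$ with the meet-preserving map $[a,b) \mapsto (g(a), g(b))$, and Example~\ref{ex:pullback} applies again.
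\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persistent}]
By Lemma~\ref{lem:degree} and Proposition~\ref{prop:resolution}(i), both kernel modules are M\"obius finite, with classes of degree at most $2n-2$. The construction $M \mapsto K_M$ is functorial and satisfies $K_{M[\eps]} = K_M[\eps]$. It takes the internal morphism $M \to M[2\eps]$ to that of $K_M$. So $K_M$ and $K_N$ are $\eps$-interleaved. Apply Theorem~\ref{thm:stability}(ii) with $2n$ in place of $n$.
\end{proof}

\begin{rmk}
In~\cite{BOOS}, short bars may be left unmatched. A $\delta$-matching in our sense gives one in theirs by discarding the classes on the diagonal. A bar $[a,b)$ that loses its partner in this way has $\|b - a\|_\infty \leq 2\delta$.
\end{rmk}

\subsection{Sharpness}

If $M = \bigoplus_i \field^{\uparrow a_i}$ with $a_i \in \R^n$, then $K_M = \bigoplus_i \field^{\uparrow [a_i, \infty)}$. So the lower bound of Theorem~\ref{thm:lower} applies to persistent M\"obius homology as well. For $n = 2$, the constant $3$ in Theorem~\ref{thm:persistent} is optimal. The following example is modelled on Bjerkevik's example with three summands~\cite{Bj21}.

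\begin{ex}
Consider the points
\begin{align*}
u_1 &= (1,1,2,2), & u_2 &= (3,1,2,0), & u_3 &= (1,3,0,2), \\
v_1 &= (2,2,1,1), & v_2 &= (0,2,3,1), & v_3 &= (2,0,1,3),
\end{align*}
and the mutually inverse matrices
\[
A = \begin{pmatrix} 1 & 1 & 1 \\ 1 & 1 & 0 \\ 1 & 0 & 1 \end{pmatrix}, \qquad
B = \begin{pmatrix} -1 & 1 & 1 \\ 1 & 0 & -1 \\ 1 & -1 & 0 \end{pmatrix}.
\]
We have $v_i \leq u_j + \one$ whenever $A_{ij} \neq 0$, and $u_i \leq v_j + \one$ whenever $B_{ij} \neq 0$. For each of the six points $w$, put $p = (w_1, w_2)$ and $q = (w_3 + 20, w_4 + 20)$, and let $I_w := \field^{\uparrow p} / \field^{\uparrow q}$. The inequalities show that $A$ and $B$ respect both generators and relations after a shift by $\one$. So they define a $1$-interleaving of the $\R^2$-modules $M = \bigoplus_i I_{u_i}$ and $N = \bigoplus_i I_{v_i}$.

The kernel module of $I_w$ is $\field^{\uparrow [p,q)} / \field^{\uparrow [q,q)}$. It has one class of degree $0$ at $[p,q)$ and one of degree $1$ at $[q,q)$. Among the classes of $K_M$ and $K_N$, those of different degrees are at distance at least $17$. So a $\delta$-matching with $\delta < 3$ would induce a bijection from the $u_i$ to the $v_j$ that moves each point by less than $3$. But any bijection sends one of $u_2, u_3$ to one of $v_2, v_3$, and these four pairs are all at distance $3$.
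\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:lower}}\label{sec:appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{cloud} in $\R^n$ is a finite set with a map to $\R^n$, not necessarily injective. We use the same letter for an element and its position. For clouds $S$ and $T$, a matrix $A : \field^S \to \field^T$ has \emph{shift $\delta$} if $A_{ts} \neq 0$ implies $t \leq s + \delta\one$. Shifts add under composition. A cloud $S$ generates the free module $\bigoplus_{s \in S} \field^{\uparrow s}$, whose classes are the elements of $S$ in degree zero. An $\eps$-interleaving of two such modules is a pair of mutually inverse matrices of shift $\eps$.

The proof has three steps. We factor the identity of a cloud $S$ through a much smaller cloud, up to an error. We then route the error through points far from $S$. Finally, we complete the factorization to an interleaving.

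\paragraph{Compressions}

\begin{defn}
An \define{$(n,\tau,\rho)$-compression} consists of clouds $S \neq \emptyset$ and $T$ in $\R^n$ with $|T| \leq \rho |S|$, a matrix $A : \field^S \to \field^T$ of shift $1$, and a matrix $B : \field^T \to \field^S$ of shift $0$, subject to the following condition on the \emph{error} $Y := \id - BA$:
\begin{equation}\label{eq:deep}
\text{if } Y_{s's} \neq 0, \text{ then } s'_l \leq s_l + 1 - \tau \text{ for some coordinate } l .
\end{equation}
\end{defn}

\begin{lem}\label{lem:product}
An $(n,\tau,\rho)$-compression and an $(n',\tau,\rho')$-compression give an $(n+n', \tau, \rho\rho')$-compression.
\end{lem}
\begin{proof}
Take the clouds $S \times S'$ and $T \times T'$ and the matrices $A \otimes A'$ and $B \otimes B'$. These have shifts $1$ and $0$. The error is $Y \otimes \id + BA \otimes Y'$, and both terms satisfy~\eqref{eq:deep}.
\end{proof}

\begin{lem}\label{lem:double}
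An $(n,\tau,\rho)$-compression gives a $(4n, 2\tau, \frac14 + \rho)$-compression.
\end{lem}
\begin{proof}
Divide the coordinates of $\R^{4n}$ into four blocks of size $n$, with indicator vectors $e_1, \dots, e_4$. Consider the product cloud $S^4$ in $\R^{4n}$. For $1 \leq i \leq 4$, define the following clouds.
\begin{itemize}
\item $S_i$ is a copy of $S^4$, with $\mathbf{s}$ placed at $2\mathbf{s} - e_i$.
\item $T_0$ is a copy of $S^4$, with $\mathbf{s}$ placed at $2\mathbf{s}$.
\item $T_i$ is the product obtained from $S^4$ by replacing the $i$-th factor by $T$, with $\mathbf{t}$ placed at $2\mathbf{t} - e_i$.
\end{itemize}
Let $S' := S_1 \sqcup \dots \sqcup S_4$ and $T' := T_0 \sqcup \dots \sqcup T_4$. Then
\[
|T'| = |S|^4 + 4|T||S|^3 \leq \big( \tfrac14 + \rho \big) |S'| .
\]
Let $A_i$, $B_i$, $Y_i$ act as $A$, $B$, $Y$ on the $i$-th tensor factor and as the identity on the other three. For $\xi = (\xi_1, \dots, \xi_4) \in \field^{S'}$ and $\eta = (\eta_0, \dots, \eta_4) \in \field^{T'}$, set
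\[
(A'\xi)_0 := \sum_{j=1}^4 \xi_j, \qquad
(A'\xi)_i := - A_i \sum_{j \neq i} \xi_j, \qquad
(B'\eta)_i := \eta_0 + B_i \eta_i .
\]

The matrix $B'$ has shift $0$, because $B$ does and $2\mathbf{s} - e_i \leq 2\mathbf{s}$. The entries of $A'$ from $S_j$ to $T_0$ have shift $1$, because $2\mathbf{s} \leq (2\mathbf{s} - e_j) + \one$. A nonzero entry of $A'$ from $\mathbf{s} \in S_j$ to $\mathbf{t} \in T_i$, with $i \geq 1$, has $i \neq j$ and $\mathbf{t} \leq \mathbf{s} + e_i$. Since $e_i + e_j \leq \one$,
\[
2\mathbf{t} - e_i \leq 2\mathbf{s} + e_i \leq (2\mathbf{s} - e_j) + \one .
\]
So $A'$ has shift $1$.

From $B_i A_i = \id - Y_i$ we get
\[
(B'A'\xi)_i = \xi_i + Y_i \sum_{j \neq i} \xi_j .
\]
Thus a nonzero entry of the new error goes from some $\mathbf{s} \in S_j$ to some $\mathbf{s}' \in S_i$ with $i \neq j$. By~\eqref{eq:deep}, $\mathbf{s}'_l \leq \mathbf{s}_l + 1 - \tau$ for a coordinate $l$ in block $i$. In that coordinate the source is placed at $2\mathbf{s}_l$, and the target at $2\mathbf{s}'_l - 1 \leq 2\mathbf{s}_l + 1 - 2\tau$.
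\end{proof}

Taking $S$ to be a point and $T$ to be empty gives a $(1,1,\frac14)$-compression. Apply Lemma~\ref{lem:double}, and then Lemma~\ref{lem:product} to two copies of the result. This turns an $(n,\tau,\frac14)$-compression into an $(8n, 2\tau, \frac14)$-compression. So there is an $(8^r, 2^r, \frac14)$-compression. The product of $r$ copies of it is an $(n_0, \tau, \tau^{-2})$-compression $(S,T,A,B)$, where
\[
n_0 := r 8^r \qquad \text{and} \qquad \tau := 2^r .
\]
We fix this compression for the rest of the proof.

\paragraph{Removing the Error}
Place $S$ and $T$ on the diagonal of $\R^{n_0} \times \R^{n_0}$, at the points $(s,s)$ and $(t,t)$. For each nonzero entry $Y_{s's}$, add a new element $w_{s's}$ at $(s + \one, s')$. Let $W$ be the cloud of new elements and $V := T \sqcup W$. Define $\tilde A : \field^S \to \field^V$ and $\tilde B : \field^V \to \field^S$ on basis elements by
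\[
\tilde A s := As + \sum_{s'} Y_{s's}\, w_{s's}, \qquad \tilde B t := Bt, \qquad \tilde B w_{s's} := s' .
\]
Then $\tilde B \tilde A = BA + Y = \id$. The matrix $Y = \id - BA$ has shift $1$, so
\[
(s',s') \leq (s + \one, s') \leq (s + \one, s + \one)
\]
whenever $Y_{s's} \neq 0$. Hence $\tilde A$ has shift $1$ and $\tilde B$ has shift $0$. By~\eqref{eq:deep}, the two halves of the position of $w_{s's}$ differ by at least $\tau$ in some coordinate. Therefore every element of $W$ is at distance at least $\tau/2$ from the diagonal, and so from every element of $S$.

\paragraph{Completing the Interleaving}
The last step is a finite form of the Eilenberg swindle. The matrices $E := \tilde A \tilde B$ and $\bar E := \id - E$ are complementary idempotents on $\field^V$ of shift $1$. They satisfy $E \tilde A = \tilde A$ and $\tilde B E = \tilde B$.

Choose an integer $L > \tau$ and numbers $1 = \lambda_1 = \dots = \lambda_\tau \geq \dots \geq \lambda_L = 0$ that decrease so slowly that $\|(\lambda_l - \lambda_{l+1}) v\|_\infty \leq 1$ for all $l < L$ and $v \in V$. We work in $\R^{2n_0} \times \R$ and call the last coordinate the height. Place $S$ at height $0$. For $1 \leq l \leq L$, let $V_l$ be a copy of $V$ with $v$ placed at $(\lambda_l v, l)$. Let $S^\ast$ be a copy of $S$ with all its elements placed at $(0, L)$. Put
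\[
U := S \sqcup V_1 \sqcup \dots \sqcup V_L, \qquad U' := V_1 \sqcup \dots \sqcup V_L \sqcup S^\ast ,
\]
and define $\Phi : \field^U \to \field^{U'}$ and $\Psi : \field^{U'} \to \field^U$ by
\begin{align*}
\Phi(\sigma, \xi_1, \dots, \xi_L) &:= \big( \tilde A \sigma + \bar E \xi_1,\; E \xi_1 + \bar E \xi_2,\; \dots,\; E \xi_{L-1} + \bar E \xi_L,\; \tilde B \xi_L \big), \\
\Psi(\eta_1, \dots, \eta_L, \sigma^\ast) &:= \big( \tilde B \eta_1,\; \bar E \eta_1 + E \eta_2,\; \dots,\; \bar E \eta_{L-1} + E \eta_L,\; \bar E \eta_L + \tilde A \sigma^\ast \big).
\end{align*}
The identities above give $\Psi\Phi = \id$. Since $|U| = |U'|$, the two matrices are mutually inverse.

Both have shift $2$. The blocks between $S$ and $V_1$ have shift $1$. The blocks between $V_L$ and $S^\ast$ have shift $0$, since all those elements have the same position. Any other nonzero entry goes from $v \in V_l$ to $v' \in V_{l'}$ with $|l - l'| \leq 1$ and $v' \leq v + \one$. For such an entry, $l' \leq l+1$ and
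\[
\lambda_{l'} v' \leq \lambda_{l'} v + \one \leq \lambda_l v + 2 \cdot \one .
\]
So the free modules generated by $U$ and $U'$ are $2$-interleaved.

A $\delta$-matching between them is a bijection $U \to U'$ that moves each element by at most $\delta$. Suppose that $\delta < \tau/2$. An element of $U'$ within distance $\delta$ of $S$ has height $l < \tau/2$. So it belongs to a layer $V_l$ with $\lambda_l = 1$, and it cannot belong to the copy of $W$ in that layer. The number of such elements is therefore at most
\[
\frac{\tau}{2}\, |T| \leq \frac{|S|}{2\tau} < |S| .
\]
Hence there is no $\delta$-matching with $\delta < \tau/2 = 2^{r-1}$. This proves the theorem for $n = 2n_0 + 1$. For larger $n$, append zero coordinates to all positions. \qed

\end{document}
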